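\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\SC}{\mathcal S}
\newcommand{\DC}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\HC}{\mathcal H}
\newcommand{\LC}{\mathcal L}
\newcommand{\BS}{\mathsf S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Condition}[Theorem]{Condition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Convoluted Poisson Noise with Random Kernels,\\
Reflection Positivity and Nontrivial Scattering}
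\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We convolute Poisson noise with a random kernel and obtain Euclidean random
fields which are both infinitely divisible and reflection positive. In
dimensions two and three they reproduce, at non-coinciding points, any system
of Schwinger functions that obeys a loop bound. We prove this bound for the
massive sine-Gordon model. This yields a convoluted Poisson noise which
satisfies all Osterwalder--Schrader axioms and has nontrivial scattering. A
pseudoscalar version of the construction works in dimensions four and five.

Conversely, we show in every dimension that a regular, reflection positive,
infinitely divisible field with all exponential moments cannot scatter. We also
show that scattering confines the reflection positive intensities of the noise
to an arithmetic progression.
\end{abstract}

\tableofcontents

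\setcounter{section}{-1}
\section{Introduction}

Infinitely divisible random fields are natural candidates for Euclidean quantum
field theory. They exist in every dimension without cutoffs, and their truncated
Schwinger functions can be read off from a L\'evy measure. Albeverio, Gottschalk
and Wu \cite{AGW} studied the fields $X=G*F$, where $F$ is a generalized white
noise and $G$ a fixed kernel. They continued the Schwinger functions to Minkowski
space and verified the Wightman axioms other than positivity. Models of this type
have nontrivial scattering in an indefinite metric \cite{AG1}.

The aim of this approach was an interacting theory with a positive metric, and
here the results have been negative. Reflection positivity of $G*F$ fails for a
strong Poisson part \cite[Section~5]{AGW}. For the Green functions of
$(-\Delta+m_0^2)^\alpha$ and $d\ge3$, Albeverio and Gottschalk \cite{AG2} proved
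that it fails for every nonzero Poisson part. Scattering is also known to be
trivial if \emph{all} convolution roots have a positive metric, which is
infinite divisibility in the sense of Hegerfeldt \cite{Heg}. (We attribute this
result, from memory, to Buchholz and Yngvason.) Klauder \cite{K} set aside
generalized Poisson fields on Euclidean space-time on the ground that their
scattering has to be trivial. The familiar infinitely divisible fields which are
reflection positive are generalized free fields and Wick squares of free fields
(for the latter see \cite{LJ1,LJ2}), and they do not scatter.

Can an infinitely divisible Euclidean field be reflection positive and have
nontrivial scattering? We show that it can, and we find two properties that such
a field must have.

\begin{enumerate}
\item There is a field
\begin{equation}\label{shot}
 X=\sum_i G_i(\,\cdot-y_i)
\end{equation}
on $\R^2$, with Poisson points $y_i$ and independent, identically distributed
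kernels $G_i$, which satisfies all Osterwalder--Schrader axioms and has
nontrivial scattering (Theorem~\ref{thm:interacting}). Reflection positivity
holds for all square integrable functions of the positive time field.

\item The construction is general (Theorem~\ref{thm:main}). For $d=2,3$ it
reproduces, at non-coinciding points, any Schwinger functions that obey the loop
bound (\ref{loopbound}). For $d\le5$ it reproduces any even system with this
bound, up to the addition of an independent quadratic Wick polynomial. In
particular there is a reflection positive, pseudoscalar Poisson field on $\R^4$
whose Wightman functions are not those of a generalized free field.

\item In any dimension, a regular, reflection positive, infinitely divisible
field with \emph{all} exponential moments has trivial scattering
(Theorem~\ref{thm:nogo}). No form of the L\'evy measure is assumed. The field in
1 is regular, so it has small exponential moments. Thus ``all'' cannot be
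replaced by ``some''.

\item If a field scatters, then the truncated functions $\lambda S_n^T$ are
reflection positive only for $\lambda$ in an arithmetic progression
(Theorem~\ref{thm:quant}). Hence positivity for all sufficiently large
$\lambda$, the possibility raised at the end of \cite[Section~5]{AGW}, is
incompatible with scattering in any model.
\end{enumerate}

The construction rests on the following observation. Reflection positivity of a
generating functional survives the replacement of the source $f$ by a nonlinear
local function of $f$. For the function $a^{-1}\sin(af)$, the expansion in
truncated Schwinger functions becomes a L\'evy--Khinchine formula. Its L\'evy
measure lives on finite clusters of point charges $\pm a$, but it is signed. We
add a second reflection positive term, built from closed loops of charges. This
makes the L\'evy measure positive. In the scalar case it changes the Schwinger
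functions only at coinciding points.

We do not construct an interacting theory in four dimensions, and we make no
claim about the Markov property. Our interacting example has the Wightman
functions of the massive sine-Gordon model, whose particle structure and
scattering we take from Fr\"ohlich and Seiler \cite{FS}.

Several ingredients are classical. Loop measures and the associated permanental
processes go back to Symanzik \cite{Sy}, see \cite{LJ1,MM}. Poisson processes of
pairs were introduced in \cite{Ne}. Borchers and Yngvason \cite{BY} used the
freedom at coinciding points to represent Schwinger functions by complex
measures. Our estimate of the Mayer series follows Brydges and Kennedy \cite{BK}.

Section~\ref{s1} contains the definitions. We construct the fields in
Section~\ref{s2}, compute their Schwinger functions in Section~\ref{s3} and
prove reflection positivity in Section~\ref{s4}. Section~\ref{s5} treats the
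interacting example. Statements 3 and 4 are proved in Section~\ref{s6}.

\section{Infinitely Divisible Euclidean Random Fields}\label{s1}

Let $d\ge2$. We write $x=(x^0,\vec x)$, $\theta x=(-x^0,\vec x)$,
$\theta f=f\circ\theta$ and $\R^d_+=\{x^0>0\}$. The Green function of
$-\Delta+\mu^2$ is $C_\mu$. We call a kernel \emph{positive} if it is positive
semidefinite. By Schur's theorem, products and exponentials of positive kernels
are positive. Constants $c$ may change from line to line.

For a random tempered distribution $X$ let $\CC_X(f)=\E\,e^{iX(f)}$. We call $X$
\emph{infinitely divisible} if its finite dimensional marginals are. We call it
\emph{mixing} if $\CC_X(f+g(\cdot-y))\to\CC_X(f)\CC_X(g)$ as $|y|\to\infty$.

\begin{Definition}
Let $\eta=\pm1$. A \emph{Euclidean field of parity $\eta$} is a real random
tempered distribution $X$ whose law is invariant under the full Euclidean group
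and under $X\mapsto\eta X$. It is \emph{scalar} for $\eta=1$ and
\emph{pseudoscalar} for $\eta=-1$. It is \emph{reflection positive} if
\[
 (f,g)\longmapsto\CC_X(g-\eta\theta f)
\]
is a positive kernel on the real functions in $\DC(\R^d_+)$.
\end{Definition}

Exponentials are total in $L^2$. So reflection positivity means that
\begin{equation}\label{rp}
 \E\big[\,\overline{F(\eta\theta X)}\,F(X)\big]\ge0
\end{equation}
for every square integrable function $F$ of the positive time field. Put
$\iota=1$ if $\eta=1$ and $\iota=i$ if $\eta=-1$, so that $\bar\iota=\eta\iota$.
The \emph{Schwinger functions} $S_n$ of $X$ are the moments of $Y=X/\iota$, and
the $S_n^T$ are its cumulants. The factor $i$ is the usual one for a Euclidean
pseudoscalar. The $S_n$ are real for both parities. Applied to polynomials,
(\ref{rp}) gives their Osterwalder--Schrader positivity in the standard form,
coinciding points included.

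\begin{Condition}
We call $X$ \emph{regular} if there are $r\in\N$ and $\varepsilon,c>0$ with
\begin{equation}\label{reg}
 \log\E\,e^{X(f)}\le\E X(f)+c\|f\|_{H^r}^2<\infty
 \quad\text{for real $f\in\SC(\R^d)$ with }\|f\|_{C^r}\le\varepsilon .
\end{equation}
\end{Condition}

For a regular field, H\"older's inequality gives
$|S_n(f_1\otimes\dots\otimes f_n)|\le n!\prod_j|f_j|$ with a Schwartz norm
$|\cdot|$. Therefore a regular, mixing, reflection positive Euclidean field
satisfies all axioms of \cite{OS1,OS2}, including the linear growth condition.
It determines a Wightman field $\phi$ with a unique vacuum $\Omega$, which we
call the \emph{quantum field of $X$}. This field depends only on the $S_n$ at
non-coinciding points.

\begin{Definition}
A Wightman field $\phi$ \emph{has a particle} of mass $m>0$ if it has a mass
gap, $m$ is isolated in the mass spectrum, and the two-point function has an
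atom at $m$. Let $\HC_1$ be the space of mass $m$ vectors created by $\phi$ from
$\Omega$. Haag--Ruelle theory provides isometries $V_{\rm in},V_{\rm out}$ from
the Fock space over $\HC_1$ into the Hilbert space of $\phi$. The particle
\emph{scatters} if $\Sigma=V_{\rm out}^*V_{\rm in}$ is not the identity, that
is, if $V_{\rm in}\ne V_{\rm out}$.
\end{Definition}

The input of our construction is the following. It need not come from a measure.

\begin{Definition}
A \emph{Schwinger system} is a sequence of real, symmetric, Euclidean invariant,
continuous functions $\BS_n$ of $n$ distinct points of $\R^d$, with $\BS_0=1$,
such that $(A,B)\mapsto\BS(\theta A\cup B)$ is a positive kernel on the finite
subsets of $\R^d_+$. Here $\BS(\{x_1,\dots,x_n\})=\BS_n(x_1,\dots,x_n)$.

Let $Z_n$ be the set of the $(n-1)!$ permutations of $\{1,\dots,n\}$ with a
single cycle. The system obeys the \emph{loop bound} if, for some $K,\mu>0$ and
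all $n\ge2$,
\begin{equation}\label{loopbound}
 |\BS_n^T(x)|\le K^nR_n^\mu(x),\qquad
 R_n^\mu(x)=\sum_{\pi\in Z_n}\prod_{j=1}^nC_\mu(x_j-x_{\pi(j)}).
\end{equation}
\end{Definition}

\section{Euclidean Random Fields as Poisson Noise with Random Kernels}\label{s2}

In Sections~\ref{s2}--\ref{s4} we fix a Schwinger system with the loop bound,
and assume one of the following:
\begin{itemize}
\item[(a)] $d\in\{2,3\}$ and $\eta=1$;
\item[(b)] $2\le d\le5$, $\eta=-1$, and $\BS_n=0$ for odd $n$.
\end{itemize}
We abbreviate $C=C_\mu$ and $R_n=R_n^\mu$, and set
\[
 z=\mu^2/100,\qquad a=K/z .
\]
The loops will carry matrices $M_q$, indexed by the sign $q=\pm1$ of a charge.
In case (a) let $M_+=M_-=1\in\R$. In case (b) let $M_+$ be the $7\times7$ matrix
whose entry $(j,k)$ is $1$ if $k-j\in\{1,2,4\}$ modulo $7$, and $0$ otherwise.
Let $M_-$ be its transpose.

\begin{Lemma}\label{lem:M}
We have $M_{\eta q}=M_q^*$ and $\|M_q\|\le3$. For $n\ge2$,
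\[
 1\le\tr(M_{q_1}\cdots M_{q_n})\le7\cdot3^n ,
\]
except that the trace is zero in case {\rm(b)} if $n=2$ and $q_1=q_2$. In case
{\rm(b)}, with $J$ the matrix of ones, $M_++M_-=J-1$ and $(M_+-M_-)^2=J-7$.
\end{Lemma}

\begin{proof}
Only case (b) needs an argument. Each $M_q$ is a sum of three permutation
matrices. The trace is $7$ times the number of solutions of
$\sum q_jr_j\equiv0$ modulo $7$ with $r_j\in\{1,2,4\}$. For $n=2$ there is a
solution exactly if $q_1\ne q_2$. For $n\ge3$ there is always one, because a sum
of three 3-element subsets of $\Z/7\Z$ is the whole group (Cauchy--Davenport).
Every nonzero residue lies in exactly one of the sets $\pm\{1,2,4\}$, and it is
a difference of two elements of $\{1,2,4\}$ in exactly one way. So
$M_++M_-=J-1$ and $M_+M_-=M_-M_+=J+2$. The last identity follows.
\end{proof}

For $n\ge2$, distinct points $x_1,\dots,x_n$ and signs $q_1,\dots,q_n$ we define
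\begin{align}
 \ell_n(x,q)&=z^n\sum_{\pi\in Z_n}
   \tr\big(M_{q_1}M_{q_{\pi(1)}}\cdots M_{q_{\pi^{n-1}(1)}}\big)
   \prod_{j=1}^nC(x_j-x_{\pi(j)}),\label{ell}\\
 s_n(x,q)&=\Big(\frac{\iota}{2a}\Big)^nq_1\cdots q_n\,\BS_n^T(x).\label{s}
\end{align}
In case (b) let $p_2(x,q)=\BS_2^T(x)/4a^2$. In all other cases let $p_n=0$. These
functions are real. We put $u_n=\ell_n+s_n+p_n$.

\begin{Lemma}\label{lem:pos}
We have $u_n\ge0$. In case {\rm(b)}, $u_n(x,-q)=u_n(x,q)$, and $u_2(x,q)=0$ for
$q_1=q_2$.
\end{Lemma}

\begin{proof}
The loop bound and the choice of $a$ give $|s_n|+|p_n|\le\frac12z^nR_n$. By
Lemma~\ref{lem:M}, $\ell_n\ge z^nR_n$ apart from the exceptional case. In that
case $\ell_2=0$ and $s_2+p_2=(1-q_1q_2)\BS_2^T/4a^2=0$. In case (b), transposing
the matrices and replacing $\pi$ by $\pi^{-1}$ shows that $\ell_n$ is even in
$q$. So are $p_n$ and $s_n$, since $s_n=0$ for odd $n$.
\end{proof}

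A \emph{cluster} is a distribution $\xi=a\sum_{j=1}^nq_j\delta_{x_j}$. We define
a positive, Euclidean invariant measure $\nu$ on clusters by
\begin{equation}\label{nu}
 \int F\,d\nu=\sum_{n\ge2}\frac1{n!}\sum_q\int
 F\Big(a\sum_jq_j\delta_{x_j}\Big)\,u_n(x,q)\,dx .
\end{equation}
The same formula with $\ell_n,s_n,p_n$ in place of $u_n$ defines
$\nu_\ell,\nu_s,\nu_p$.

We have $\int R_n\,dx_2\cdots dx_n=(n-1)!\,(2\pi)^{-d}\int(|k|^2+\mu^2)^{-n}dk$.
For $n>d/2$ this is at most $c\,(n-1)!\,\mu^{-2n}$. As $6z/\mu^2<1/16$, we get
\begin{equation}\label{tail}
 \frac1{n!}\sum_q\int\big(\ell_n+|s_n|+|p_n|\big)\,dx_2\cdots dx_n
 \le c\,16^{-n},\qquad n>d/2 .
\end{equation}
This leaves out only $n=2$ in dimensions $4$ and $5$. There the densities are
bounded by $c\,C(x_1-x_2)^2$, and
\begin{equation}\label{dipole}
 \int|x|^2\,C(x)^2\,dx<\infty .
\end{equation}

\begin{Proposition}\label{prop:exist}
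There is a regular, infinitely divisible Euclidean field $X$ of parity $\eta$
with
\begin{equation}\label{char}
 \CC_X(f)=\exp\Big\{i\BS_1\int f\,dx+
 \int\big(e^{i\xi(f)}-1-i\xi(f)\big)\,d\nu(\xi)\Big\}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $n(\xi)$ be the number of charges in $\xi$. We claim that
\begin{equation}\label{H1}
 \int\xi(f)^2\,e^{n(\xi)}\,d\nu\le c\|f\|_{H^1}^2 .
\end{equation}
For $n>d/2$ we use $\xi(f)^2\le a^2n\sum_jf(x_j)^2$ and (\ref{tail}). These terms
contribute at most $c\sum_nn^2(e/16)^n\|f\|_2^2$. In the remaining case the
clusters are neutral pairs, by Lemma~\ref{lem:pos}. Then
$\xi(f)^2=a^2(f(x_1)-f(x_2))^2$, and (\ref{dipole}) gives the bound
$c\|\nabla f\|_2^2$.

By (\ref{H1}) the right hand side of (\ref{char}) is continuous on $\SC(\R^d)$.
On finite dimensional subspaces it is of L\'evy--Khinchine form. The
Bochner--Minlos theorem gives $X$, and the invariances of $X$ follow from those
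of $\nu$. If $\|f\|_\infty\le1/a$, then $|\xi(f)|\le n(\xi)$, so
\[
 \log\E\,e^{X(f)}-\E X(f)=\int\big(e^{\xi(f)}-1-\xi(f)\big)\,d\nu
 \le c\|f\|_{H^1}^2 .\qedhere
\]
\end{proof}

\begin{Remark}
Write a cluster as $G(\cdot-y)$ with $y=x_1$. Then $\nu$ is the image of a
product measure $dy\,\nu_0(dG)$. The compensating term in (\ref{char}) vanishes
on summation over the signs $q$. For $d\le3$ the measure $\nu_0$ is finite, so
$X-\BS_1$ has the form (\ref{shot}). For $d=4,5$ there are infinitely many small
dipoles per unit volume, and the sum converges in $L^2$ after smearing. The
Poisson fields of \cite{AGW} are those of the form (\ref{shot}) in which all
$G_i$ are multiples of one kernel.
\end{Remark}

\section{The Schwinger Functions of the Model and the Cluster Property}\label{s3}

By (\ref{tail}) and (\ref{dipole}), for disjoint compact sets $Q,Q'$,
\begin{equation}\label{abs}
 \int_{\{\xi\text{ has charges in $Q$ and in $Q'$}\}}3^{n(\xi)}\,
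 d\big(\nu_\ell+|\nu_s|+|\nu_p|\big)<\infty .
\end{equation}
The entries of the $M_q$ are nonnegative. Hence (\ref{abs}) justifies the
rearrangements of series in this section and the next.

Let $M_0=z(M_++M_-)$. This is a real symmetric matrix of norm at most $6z$. On
vector valued functions we put
\begin{equation}\label{D}
 D=\sum_{k\ge0}C(M_0C)^k=(-\Delta+\mu^2-M_0)^{-1}.
\end{equation}
In an eigenbasis of $M_0$, the operator $D$ is a direct sum of massive free
covariances.

\begin{Proposition}\label{prop:schw}
At non-coinciding points, $S_n^T=\BS_n^T$ in case {\rm(a)}. In case {\rm(b)},
$S_n^T=0$ for odd $n$, and for even $n$
\begin{equation}\label{caseb}
 S_n^T=\BS_n^T+6\,(\sqrt7K)^nR_n^{\mu'},\qquad \mu'^2=\mu^2+z .
\end{equation}
\end{Proposition}

\begin{proof}
The case $n=1$ is clear. Let $n\ge2$ and let $f_1,\dots,f_n$ have disjoint
compact supports. By (\ref{char}),
\[
 \iota^nS_n^T(f_1\otimes\dots\otimes f_n)=\int\xi(f_1)\cdots\xi(f_n)\,d\nu .
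\]
The integrand is a sum over the ways of marking $n$ distinct charges of $\xi$.
A charge $(x,q)$ with mark $j$ has the weight $aqf_j(x)$, and an unmarked charge
has the weight $1$.

Under $\nu_s$ an unmarked charge gives the factor $\sum_qq=0$. Clusters with
exactly $n$ charges give $\iota^n\BS_n^T(f_1\otimes\dots\otimes f_n)$. Under
$\nu_p$ a marked charge gives $\sum_qq=0$, so there is no contribution.

Under $\nu_\ell$ the marked charges occur along the loop in some cyclic order
$\pi\in Z_n$. After summation over the signs, a marked charge gives
$K(M_+-M_-)f_j$ and an unmarked one gives $M_0$. Summing over the unmarked
charges between two marked ones turns $C$ into $D$. So the contribution of
$\nu_\ell$ has the kernel
\[
 K^n\sum_{\pi\in Z_n}\tr\prod_{k=0}^{n-1}
 (M_+-M_-)\,D\big(x_{\pi^k(1)}-x_{\pi^{k+1}(1)}\big).
\]
This vanishes in case (a). In case (b), $M_+-M_-$ is antisymmetric and
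annihilates the constant vector. On the orthogonal complement, which has
dimension $6$, we have $(M_+-M_-)^2=-7$ and $D=C_{\mu'}$. The claim follows.
\end{proof}

The additional term in (\ref{caseb}) is the truncated Schwinger function of
$\sqrt7K\sum_{j=1}^6\chi_j\chi_j'$, where $\chi_j,\chi_j'$ are twelve independent
free fields of mass $\mu'$.

For real test functions $f,g$ we have
\begin{equation}\label{cross}
 \CC_X(f+g)=\CC_X(f)\,\CC_X(g)\,e^{\Gamma(f,g)},\qquad
 \Gamma(f,g)=\int\big(e^{i\xi(f)}-1\big)\big(e^{i\xi(g)}-1\big)\,d\nu .
\end{equation}

\begin{Proposition}\label{prop:mix}
The field $X$ is mixing.
\end{Proposition}

\begin{proof}
By (\ref{H1}) it suffices to consider $f,g$ of compact support. The clusters
which meet the support of $f$ and have diameter at least $1$ form a set of finite
$\nu$-measure. Only those of diameter at least $|y|-c$ contribute to
$\Gamma(f,g(\cdot-y))$. So this quantity tends to zero.
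\end{proof}

\section{Reflection Positivity}\label{s4}

Fix a compact set $Q\subset\R^d_+$. In this section $f,g$ range over the real
test functions with support in $Q$. We write $f_-=-\eta\theta f$ and $f_+=g$.
Since $\CC_X(f_-)=\overline{\CC_X(f)}$, formula (\ref{cross}) gives
\begin{equation}\label{three}
 \CC_X(g-\eta\theta f)=\overline{\CC_X(f)}\,\CC_X(g)\;
 e^{\Gamma_\ell(f_-,f_+)}\,e^{\Gamma_s(f_-,f_+)}\,e^{\Gamma_p(f_-,f_+)},
\end{equation}
where $\Gamma_\ell,\Gamma_s,\Gamma_p$ are formed with $\nu_\ell,\nu_s,\nu_p$. We
show that each of the three exponentials is a positive kernel in $(f,g)$.

Put $b_0=1$ and $b_\pm(x,q)=e^{iaqf_\pm(x)}-1$. Then $b_-b_+=0$. For a cluster
with $n$ charges it follows that
\begin{equation}\label{words}
 \big(e^{i\xi(f_-)}-1\big)\big(e^{i\xi(f_+)}-1\big)
 =\sum_w\prod_{j=1}^nb_{w_j}(x_j,q_j),
\end{equation}
where $w$ runs over the words in $\{0,-,+\}^n$ that contain both $-$ and $+$.

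\begin{Lemma}\label{lem:loop}
The kernel $\exp\Gamma_\ell(f_-,f_+)$ is positive.
\end{Lemma}

\begin{proof}
Let $U_f=z\sum_qM_q(e^{iaqf}-1)$, a matrix valued multiplication operator. Put
$U_\pm=U_{f_\pm}$ and $U_0=M_0$. By (\ref{ell}) and (\ref{words}), with
$x_{n+1}=x_1$,
\[
 \Gamma_\ell=\sum_{n\ge2}\frac1n\sum_w\int
 \tr\prod_{j=1}^nU_{w_j}(x_j)\,C(x_j-x_{j+1})\,dx .
\]
Call a position of $w$ an \emph{entrance} if it carries the letter $-$ and the
cyclically preceding nonzero letter is $+$. Let $k(w)\ge1$ be the number of
entrances. The integral is invariant under rotations of $w$. So we may replace
the weight $1/n$ by $1/k(w)$ and keep only the words whose first position is an
entrance. Summing over the strings of zeros turns $C$ into $D$. Summing then
over the strings of equal signs gives
\[
 \Gamma_\ell=\sum_{k\ge1}\frac1k\Tr\big(T_{f_-}DT_{f_+}D\big)^k,\qquad
 T_f=\sum_{j\ge0}U_f(DU_f)^j .
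\]
Here $\|U_f\|\le12z$ and $\|D\|\le(\mu^2-6z)^{-1}$, so $\|D\|\,\|U_f\|<1/7$.

The relation $M_{\eta q}=M_q^*$ gives $U_{f_-}=\theta U_f^*\theta$, and hence
$T_{f_-}=\theta T_f^*\theta$. Free covariances are reflection positive, so
$B=1_Q\,\theta D\,1_Q\ge0$. The kernel of $B$ is continuous on $Q\times Q$, so
$B$ is of trace class. Let $A_f=B^{1/2}T_fB^{1/2}$. This is a trace class
operator of norm less than $1/6$. Since $T_f=1_QT_f1_Q$, we have
\[
 \Tr\big(T_{f_-}DT_{f_+}D\big)^k=\Tr(T_f^*BT_gB)^k=\Tr(A_f^*A_g)^k .
\]
Therefore, with $A^{\vee j}$ denoting the symmetric tensor powers of $A$,
\[
 e^{\Gamma_\ell}=\det(1-A_f^*A_g)^{-1}
 =\sum_{j\ge0}\Tr\big[(A_f^{\vee j})^*A_g^{\vee j}\big].
\]
The right hand side is a sum of Hilbert--Schmidt scalar products.
\end{proof}

\begin{Lemma}\label{lem:s}
The kernels $\exp\Gamma_s(f_-,f_+)$ and $\exp\Gamma_p(f_-,f_+)$ are positive.
\end{Lemma}

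\begin{proof}
We insert (\ref{s}) into (\ref{words}) and sum over the signs. The letter $0$
gives zero. The letters $\pm$ give $v_{f_\pm}$, where
$v_f=i\iota a^{-1}\sin(af)$. From $\bar\iota=\eta\iota$ we get
$v_{f_-}=\theta\overline{v_f}$. Thus
\[
 \Gamma_s=\sum_{j,k\ge1}\frac1{j!\,k!}\,
 \BS_{j+k}^T\big((\theta\overline{v_f})^{\otimes j}\otimes v_g^{\otimes k}\big).
\]
For finite sets $A,B\subset\R^d_+$ let $\widetilde\BS(A,B)$ be the sum of
$\prod_I\BS^T(I)$ over those partitions of $\theta A\cup B$ in which every block
$I$ meets both $\theta A$ and $B$. Let $\widetilde\BS(\emptyset,\emptyset)=1$.
Exponentiating the absolutely convergent series for $\Gamma_s$, we obtain
\begin{equation}\label{expS}
 e^{\Gamma_s}=\sum_{j,k\ge0}\frac1{j!\,k!}\int
 \widetilde\BS\big(\{x_1,\dots,x_j\},\{y_1,\dots,y_k\}\big)\,
 \overline{v_f^{\otimes j}(x)}\,v_g^{\otimes k}(y)\,dx\,dy ,
\end{equation}
again with absolute convergence.

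We now show that $\widetilde\BS$ is positive. Separating the blocks which lie on
one side gives
\[
 \BS(\theta A\cup B)=\sum_{A'\subset A}\sum_{B'\subset B}
 \BS(A\setminus A')\,\BS(B\setminus B')\,\widetilde\BS(A',B').
\]
Let $\BS^-$ be the real sequence with truncated functions $-\BS_n^T$. Then
$\sum_{A'\subset A}\BS(A')\BS^-(A\setminus A')$ vanishes for $A\ne\emptyset$.
Hence
\[
 \widetilde\BS(A,B)=\sum_{A'\subset A}\sum_{B'\subset B}
 \BS^-(A\setminus A')\,\BS^-(B\setminus B')\,\BS(\theta A'\cup B'),
\]
and this kernel is positive because $\BS(\theta A'\cup B')$ is.

Restrict (\ref{expS}) to $j,k\le N$, and to configurations $x$ and $y$ whose
points have mutual distances at least $1/N$. On this compact set $\widetilde\BS$
is continuous, so the result is a positive kernel in $(f,g)$. It converges to
$e^{\Gamma_s}$ as $N\to\infty$.

Finally, $\Gamma_p=0$ in case (a). In case (b) we have $\BS_2^T=\BS_2$, and
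\[
 \Gamma_p=a^{-2}\,\BS_2\big(\theta(\cos af-1)\otimes(\cos ag-1)\big)
\]
is itself a positive kernel.
\end{proof}

By (\ref{three}) and Schur's theorem, $X$ is reflection positive. Together with
Propositions~\ref{prop:exist}, \ref{prop:schw} and \ref{prop:mix}, this proves
our main existence result.

\begin{Theorem}\label{thm:main}
Let $\{\BS_n\}$ be a Schwinger system on $\R^d$ which obeys the loop bound.
\begin{itemize}
\item[\rm(a)] If $d\in\{2,3\}$, there is an infinitely divisible, reflection
positive, regular and mixing scalar Euclidean field whose Schwinger functions
equal $\BS_n$ at non-coinciding points.
\item[\rm(b)] If $2\le d\le5$ and $\BS_n=0$ for odd $n$, there is a pseudoscalar
Euclidean field with the same four properties whose even truncated Schwinger
functions are given by {\rm(\ref{caseb})} at non-coinciding points.
\end{itemize}
In both cases the field has no Gaussian part, and its L\'evy measure is carried
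by finite clusters of charges $\pm a$.
\end{Theorem}

The choice $\BS_n^T=0$ gives the following explicit models.

\begin{Corollary}
For $d=4$ and $d=5$ there is an infinitely divisible, reflection positive
pseudoscalar field which satisfies all Osterwalder--Schrader axioms and has
nonzero truncated Wightman functions of every even order.
\end{Corollary}

The quantum field of these models is a quadratic Wick polynomial, so it is not
interacting. Note that its two-point Schwinger function is not locally
integrable. The random field exists because the small pairs are neutral, which
is the reason for the matrices $M_\pm$.

\section{An Interacting Example}\label{s5}

Let $d=2$, $m_0>0$ and $0<\beta^2<4\pi$. Let $P_0$ be the centered Gaussian
measure with covariance $C_{m_0}$. For real $g$, the massive sine-Gordon measure
in a square $\Lambda$ is
\[
 dP_\Lambda(\varphi)=Z_\Lambda^{-1}
 \exp\Big\{2g\int_\Lambda{:}\cos\beta\varphi(y){:}\,dy\Big\}\,dP_0(\varphi).
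\]
We use the following known result.

\begin{Theorem}[Fr\"ohlich and Seiler \cite{FS}]\label{thm:FS}
Let $\beta$ be sufficiently small, and then let $g\ne0$ be sufficiently small.
As $\Lambda\uparrow\R^2$, the moments of $P_\Lambda$ converge to Schwinger
functions $\BS_n$ which satisfy the Osterwalder--Schrader axioms. The
corresponding Wightman field has a particle, and its scattering matrix is not
the identity.
\end{Theorem}

We have to prove the loop bound. Write $C_{m_0}=\int_0^\infty\dot C_s\,ds$ with
$\dot C_s(x)=(4\pi s)^{-1}e^{-|x|^2/4s-m_0^2s}$. For distinct points $y_l$ and
signs $\sigma_l$, the Ursell functions $\Phi_t$ are defined by
\[
 \exp\Big\{-\beta^2\sum_{\{i,j\}\subset I}\sigma_i\sigma_j
 \int_0^t\dot C_s(y_i-y_j)\,ds\Big\}
 =\sum_{\text{partitions of }I}\ \prod_{\text{blocks }J}\Phi_t(J).
\]
We write $\Phi^{(k)}(y,\sigma)=\Phi_\infty(\{1,\dots,k\})$. Let $L(y)$ be the
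length of a shortest connected set containing the points $y_l$. Put
$\kappa=m_0/2$, and fix $p<\infty$ with $\beta^2/4\pi+1/p<1$. In this section
$\Delta$ runs over the unit lattice squares. For $\varrho\ge0$ let
$[\varrho]=\sup_\Delta\|\varrho\|_{L^p(\Delta)}$.

The next lemma is the estimate of \cite{BK} with two additional weights.

\begin{Lemma}\label{lem:BK}
There is a constant $\gamma$ such that, for all $k\ge1$ and $\varrho\ge0$,
\[
 \sup_{y_1,\sigma}\int|\Phi^{(k)}(y,\sigma)|\,e^{\kappa L(y)}
 \prod_{l=2}^k\varrho(y_l)\,dy_l\le k^{k-2}\big(\gamma[\varrho]\big)^{k-1}.
\]
\end{Lemma}

\begin{proof}
Put $v_{ij}=\beta^2\sigma_i\sigma_j\dot C_t(y_i-y_j)$. Differentiation of the
definition gives \cite{BK}
\[
 \partial_t\Phi_t(I)=-\sum_{\{i,j\}\subset I}v_{ij}\,\Phi_t(I)
 -\frac12\sum_{\emptyset\ne J\subsetneq I}\ \sum_{i\in J,\,j\in I\setminus J}
 v_{ij}\,\Phi_t(J)\,\Phi_t(I\setminus J),
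\]
with $\Phi_0(I)=0$ for $|I|\ge2$. Since $\dot C_t$ is positive definite,
$-\sum_{\{i,j\}\subset I}v_{ij}\le\frac12|I|\beta^2\dot C_t(0)$. Define
\[
 \alpha(t)=\exp\Big\{\frac{\beta^2}2\int_t^\infty\dot C_s(0)\,ds\Big\},\qquad
 e(t)=\beta^2\sup_y\int\dot C_t(y-y')\,e^{\kappa|y-y'|}\varrho(y')\,dy' .
\]
Let $B_k(t)$ be $\alpha(t)^k$ times the supremum in the lemma, formed with
$\Phi_t$. We solve the equation by variation of constants, and use
$L(y_I)\le L(y_J)+L(y_{I\setminus J})+|y_i-y_j|$. In a term with $1\in J$ we
integrate first over the points of $I\setminus J$ other than $y_j$, then over
$y_j$, and then over the points of $J$ other than $y_1$. For $k\ge2$ this gives
\[
 B_k(t)\le\frac12\sum_{j=1}^{k-1}\binom kj\,j(k-j)
 \int_0^te(s)\,B_j(s)\,B_{k-j}(s)\,ds .
\]
Also $B_1=\alpha\ge1$. Induction with Abel's identity
$\sum_{j=1}^{k-1}\binom kjj^{j-1}(k-j)^{k-j-1}=2(k-1)k^{k-2}$ yields
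\[
 B_k(t)\le\alpha(t)\,k^{k-2}\Big(\int_0^te(s)\,\alpha(s)^2\,ds\Big)^{k-1}.
\]
We have $\alpha(s)^2\le c(1+s^{-\beta^2/4\pi})$. From
$\kappa|x|\le|x|^2/8s+m_0^2s/2$ and H\"older's inequality on each square we get
$e(s)\le c(1+s^{-1/p})e^{-m_0^2s/2}[\varrho]$. So the integral is at most
$\gamma[\varrho]$. Now let $t\to\infty$.
\end{proof}

\begin{Proposition}\label{prop:SG}
For sufficiently small $g$, the $\BS_n$ of Theorem~\ref{thm:FS} form a Schwinger
system which obeys the loop bound.
\end{Proposition}

\begin{proof}
\emph{1. The Mayer series.} The Yukawa gas representation \cite{Fr} reads
\[
 \int e^{\varphi(f)}dP_\Lambda
 =e^{\frac12\langle f,C_{m_0}f\rangle}\,\Xi_\Lambda(f)/\Xi_\Lambda(0).
\]
Here $\Xi_\Lambda(f)$ is the grand partition function in $\Lambda$ with pair
potential $\beta^2\sigma_i\sigma_jC_{m_0}(y_i-y_j)$ and activity
$g\exp\{i\beta\sigma(C_{m_0}f)(y)\}$. By Lemma~\ref{lem:BK} with $\varrho=2$, the
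Mayer series of $\log\Xi_\Lambda(f)$ converges for small $g$ and small complex
$f$. We differentiate at $f=0$ and let $\Lambda\uparrow\R^2$. This gives
$\BS_n^T(x)=\delta_{n,2}\,C_{m_0}(x_1-x_2)+(i\beta)^nI_n(x)$, where
\begin{equation}\label{mayer}
 I_n(x)=\sum_{k\ge1}\frac{g^k}{k!}\sum_\sigma\int\Phi^{(k)}(y,\sigma)
 \prod_{j=1}^n\Big(\sum_{l=1}^k\sigma_l\,C_{m_0}(x_j-y_l)\Big)dy .
\end{equation}
The limit is justified by the absolute bound of step 2. Formula (\ref{mayer})
shows invariance under the full Euclidean group. Continuity and pointwise
reflection positivity at non-coinciding points follow from the
Osterwalder--Schrader axioms.

\emph{2. Decay with local factorials.} Fix $x_1,\dots,x_n$. Let $n_\Delta$ be the
number of these points in $\Delta$, and let $n_j=n_\Delta$ if $x_j\in\Delta$. We
claim that
\begin{equation}\label{tree}
 |I_n(x)|\le c^n\,e^{-\kappa L(x)}\prod_\Delta n_\Delta!\,,
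\end{equation}
with $c$ independent of $n$ and $x$. Put $E(x)=e^{\kappa|x|}C_{m_0}(x)$. Then
$E(x)\le c(1+\log_+|x|^{-1})e^{-\kappa|x|}$. Let $h_y(x)=\sum_lE(x-y_l)$. For any
indices $l_j$ we have $L(x)\le L(y)+\sum_j|x_j-y_{l_j}|$. So the product in
(\ref{mayer}) is bounded in modulus by
\[
 e^{-\kappa L(x)}\,e^{\kappa L(y)}\prod_{j=1}^nh_y(x_j).
\]

Consider $U(y)=\sum_jE(x_j-y)/n_j$. The measure $\sum_j\delta_{x_j}/n_j$ has mass
at most one in each square. Hence, on any given square,
$U(y)\le c_1+c_1\int\log_+|x-y|^{-1}\,d\upsilon(x)$ with a measure $\upsilon$ of
mass at most $9$. Put $\epsilon=(9pc_1)^{-1}$ and $\varrho=e^{\epsilon U}$. By
Jensen's inequality and the local integrability of $|y|^{-1}$, we have
$[\varrho]\le c_0$. The constants $c_0,c_1$ do not depend on $n$ or $x$.

The inequality $t\le e^t$, applied to $t=\epsilon h_y(x_j)/n_j$, gives
\[
 \prod_{j=2}^nh_y(x_j)\le\epsilon^{1-n}\prod_\Delta n_\Delta^{n_\Delta}
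 \prod_{l=1}^k\varrho(y_l).
\]
Under the sum and the integral, the remaining factor $h_y(x_1)$ may be replaced
by $kE(x_1-y_1)$, by symmetry. H\"older's inequality gives
$\int E(x_1-y_1)\varrho(y_1)\,dy_1\le c$. By Lemma~\ref{lem:BK},
\[
 |I_n(x)|\le c\,\epsilon^{1-n}e^{-\kappa L(x)}\prod_\Delta n_\Delta^{n_\Delta}
 \sum_{k\ge1}\frac{(2|g|)^k}{k!}\,k^{k-1}(\gamma c_0)^{k-1}.
\]
The series converges for small $g$, and
$n_\Delta^{n_\Delta}\le e^{n_\Delta}n_\Delta!$. This proves (\ref{tree}).

\emph{3. Comparison with loops.} Choose one point $x_j$ in each occupied square.
Walking around a shortest tree gives a closed polygon of length at most $2L(x)$
through the chosen points. Consider the $\pi\in Z_n$ which visit the squares in
the order of this polygon and exhaust each square before leaving it. There are
at least $n^{-1}\prod_\Delta n_\Delta!$ of them. Each satisfies
$\sum_j|x_j-x_{\pi(j)}|\le2L(x)+3n$. For $\mu=\kappa/4$ we have
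$C_\mu(x)\ge c^{-1}e^{-\kappa|x|/2}$, and therefore
\[
 e^{-\kappa L(x)}\prod_\Delta n_\Delta!\le c^nR_n^\mu(x).
\]
Finally $C_{m_0}\le c\,C_\mu^2$, which takes care of the free term for $n=2$.
\end{proof}

We combine Theorem~\ref{thm:main}(a), Theorem~\ref{thm:FS} and
Proposition~\ref{prop:SG}, and note that $\BS_1=0$.

\begin{Theorem}\label{thm:interacting}
There is an infinitely divisible scalar Euclidean field on $\R^2$, of the form
{\rm(\ref{shot})}, which is reflection positive, regular and mixing, and whose
quantum field has a particle that scatters. This quantum field is the massive
sine-Gordon field.
\end{Theorem}

\section{Scattering, Exponential Moments and the Intensity of the Noise}\label{s6}

\subsection{Facts from Haag--Ruelle theory}

Let $\phi$ be a Wightman field in dimension $d\ge2$ with a particle of mass $m$.
Put $\omega(\vec p)=(|\vec p|^2+m^2)^{1/2}$. For $h\in\SC(\R^d)$ we write
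$\phi[h]=\phi(f)$ if $h(p)=\int e^{i(p^0x^0-\vec p\vec x)}f(x)\,dx$. The
momentum space Wightman distributions are
$\hat W_n(h_1\otimes\dots\otimes h_n)=\langle\Omega,\phi[h_1]\cdots\phi[h_n]\Omega\rangle$.
They and their truncations satisfy the \emph{spectral condition}: they contain
the factor $\delta(\sum p_l)$, and on their support each $P_j=\sum_{l>j}p_l$ lies
in the closed forward light cone. For $x_1^0<\dots<x_n^0$,
\begin{equation}\label{laplace}
 S_n^T(x)=\int e^{-\sum_l(p_l^0x_l^0+i\vec p_l\vec x_l)}\,\hat W_n^T(p)\,dp .
\end{equation}
A tempered distribution with the spectral condition is determined by this
Laplace transform, see \cite[Section~7.2]{AGW}.

Let $h^t=e^{it(p^0-\omega)}h$. We use two standard facts \cite{Hep},
\cite[Section~XI.16]{RS}.
\begin{itemize}
\item[(H1)] For arbitrary $h_l\in\SC(\R^d)$, the vectors
$\phi[h_1^t]\cdots\phi[h_k^t]\Omega$ are bounded in $t\in\R$.
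\item[(H2)] Let the $h_l$ have compact supports close to the positive mass
shell, with disjoint velocities. Then these vectors converge as $t\to\pm\infty$
to the images under $V_{\rm out}$, $V_{\rm in}$ of the Fock vector with one
particle in each state $\phi[h_l]\Omega$. Tensor products of such states are
total in $\HC_1^{\otimes k}$.
\end{itemize}
To see (H1), expand the squared norm into truncated functions. In each of them
the factors $e^{itp_l^0}$ cancel. By Ruelle's cluster theorem, what remains is
the integral of a Schwartz function of the spatial momenta against a phase. The
proofs of (H1) and (H2) use only positivity, the rapid spacelike decrease of the
truncated functions, and the isolation of $m$ in the two-point function.

For $1\le j<n$ define
\begin{equation}\label{Tt}
 T_t^{j,n}=\exp\Big\{it\sum_{l=1}^n\omega(\vec p_l)-2itP_j^0\Big\}\,\hat W_n^T .
\end{equation}
Put $h^*(p)=\overline{h(-p)}$. The value of $T_t^{j,n}$ on
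$h_1^*\otimes\dots\otimes h_j^*\otimes h_{j+1}\otimes\dots\otimes h_n$ is the
truncated part of
\[
 \big\langle\phi[h_j^t]\cdots\phi[h_1^t]\Omega,\
 \phi[h_{j+1}^{-t}]\cdots\phi[h_n^{-t}]\Omega\big\rangle .
\]
It is a polynomial in scalar products of the same kind, so by (H1) it is bounded
in $t$. By the Banach--Steinhaus theorem and the kernel theorem,
\begin{equation}\label{bounded}
 \{T_t^{j,n}:t\in\R\}\quad\text{is bounded in }\SC'(\R^{dn}).
\end{equation}

Let $e^\psi$, for $\psi\in\HC_1$, be the exponential vectors of the Fock space.
The connected parts of $\Sigma$ are defined by the expansion at the origin
\begin{equation}\label{conn}
 \log\langle e^\psi,\Sigma\,e^{\psi'}\rangle=\sum_{j,k\ge1}\frac1{j!\,k!}
 \langle\psi^{\otimes j},\Sigma_{j,k}^T\,\psi'^{\otimes k}\rangle .
\end{equation}
They are bounded operators between symmetric tensor powers of $\HC_1$, and
$\Sigma_{1,1}^T=1$. Thus $\Sigma=1$ if and only if $\Sigma_{j,k}^T=0$ for
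$j+k\ge3$. Truncation commutes with limits. So the matrix elements of
$\Sigma_{j,n-j}^T$ between the product vectors of (H2) are the limits, as
$t\to\infty$, of the above values of $T_t^{j,n}$.

\subsection{Fields with all exponential moments}

Infinite divisibility will enter through the absence of zeros of the generating
functional. The following lemma carries this property from Euclidean to real
times. It is a case of a classical principle of Hartogs, Lelong and Tsuji.

\begin{Lemma}\label{lem:hartogs}
Let $\Pi=\{\tau\in\C:\operatorname{Re}\tau>-\delta\}$. Let $F$ be holomorphic on
$\Pi\times\C$, with $F(\tau,0)=1$. If $F(\tau,\cdot)$ has no zeros for real
$\tau\in\Pi$, then $F$ has no zeros.
\end{Lemma}

\begin{proof}
Near $s=0$ we have $\log F(\tau,s)=\sum_kc_k(\tau)s^k$, with $c_k$ holomorphic on
$\Pi$. The function $F(\tau,\cdot)$ has no zeros exactly if this series is
entire, that is, if $k^{-1}\log|c_k(\tau)|\to-\infty$.

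Let $\tau_0\in\Pi$ be non-real. Choose a closed half-disc in $\Pi$ which has its
diameter on the real axis and contains $\tau_0$ in its interior. On this
half-disc $|F-1|\le1/2$ for small $|s|$. So the subharmonic functions
$k^{-1}\log|c_k|$ are uniformly bounded above there. They tend to $-\infty$ on
the diameter, which has positive harmonic measure as seen from $\tau_0$. By
Fatou's lemma they tend to $-\infty$ at $\tau_0$.
\end{proof}

\begin{Theorem}\label{thm:nogo}
Let $X$ be an infinitely divisible, reflection positive, regular and mixing
Euclidean field of either parity on $\R^d$, $d\ge2$. Suppose that
$\E\,e^{X(f)}<\infty$ for all real $f\in\DC(\R^d)$. Then no particle of the
quantum field of $X$ scatters.
\end{Theorem}

\begin{proof}
\emph{1. No zeros at Euclidean times.} A Schwartz function is the sum of a
compactly supported one and an arbitrarily small one. By (\ref{reg}) and the
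Schwarz inequality,
\[
 Z(f)=\E\,e^{Y(f)-\E Y(f)}
\]
is finite for all complex $f\in\SC(\R^d)$. The vector
$(X(\operatorname{Re}f),X(\operatorname{Im}f))$ is infinitely divisible and has
all exponential moments. Its L\'evy--Khinchine formula therefore holds for
complex arguments \cite[Theorem~25.17]{Sa}. Hence $Z(f)\ne0$.

\emph{2. No zeros at real times.} Consider the Hilbert space defined by
(\ref{rp}). Time translations act on it as a self-adjoint contraction semigroup
$e^{-\tau H}$ \cite[Section~6.1]{GJ}. For $v$ supported at positive times, let
$\Psi(v)$ be the class of $e^{Y(v)-\E Y(v)}$. Its norm is at most the $L^2$ norm
of this function. So (\ref{reg}) gives
\begin{equation}\label{coh}
 \|\Psi(v)\|\le\exp\big(2c\|v\|_{H^r}^2\big)
 \qquad\text{if }\|v\|_{C^r}\le\varepsilon/2 .
\end{equation}

Fix $n\ge3$ and $1\le j<n$. Let $g_1,\dots,g_n\in\DC(\R^d)$ have time supports in
disjoint intervals, in increasing order. Suppose that the first $j$ intervals
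lie in $(-\infty,0)$ and the others in $(\delta,\infty)$, where $\delta>0$. Let
$g_{l,t}=e^{it\omega(-i\vec\nabla)}g_l$. This is a Schwartz function with the
same time support and the same $H^r$ norm as $g_l$. The dispersive estimate for
the Klein--Gordon equation gives
\begin{equation}\label{disp}
 \|g_{l,t}\|_{C^r}\longrightarrow0\qquad(t\to\infty).
\end{equation}
For $\zeta\in\C^n$ put $u=\sum_{l\le j}\zeta_lg_{l,t}$,
$v=\sum_{l>j}\zeta_lg_{l,t}$ and
\[
 F_t(\tau,\zeta)=\big\langle\Psi(\theta\bar u),\,e^{-\tau H}\Psi(v)\big\rangle .
\]
Let $v_\tau$ denote the translate of $v$ by $\tau$ in time. Since
$\Psi(v)=e^{-\delta H}\Psi(v_{-\delta})$, the function $F_t$ is holomorphic on
$\Pi\times\C^n$. It equals $1$ at $\zeta=0$. For real $\tau$ it equals
$Z(u+v_\tau)\ne0$. We apply Lemma~\ref{lem:hartogs} to each complex line through
$\zeta=0$, and conclude that $F_t$ has no zeros. Thus $\log F_t(2it,\cdot)$ is an
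entire function which vanishes at the origin.

\emph{3. The higher Taylor coefficients tend to zero.} The operator $e^{-2itH}$
is unitary. By (\ref{coh}) and (\ref{disp}) there are radii $\rho_t\to\infty$
such that
\[
 \operatorname{Re}\log F_t(2it,\zeta)\le c|\zeta|^2\qquad\text{for }|\zeta|\le\rho_t,
\]
with $c$ independent of $t$. We apply Carath\'eodory's inequality on each complex
line. It shows that the homogeneous Taylor polynomial of degree $n$ of
$\log F_t(2it,\cdot)$ is at most $2c\rho_t^{2-n}$ on the unit sphere. In
particular, the coefficient of $\zeta_1\cdots\zeta_n$ tends to zero.

\emph{4. Identification of this coefficient.} Put
$\LC g(p)=\int e^{-p^0x^0-i\vec p\vec x}g(x)\,dx$. For real $\tau$, the
coefficient of $\zeta_1\cdots\zeta_n$ in $\log F_t(\tau,\cdot)$ is a truncated
Schwinger function. By (\ref{laplace}) it equals
\[
 \hat W_n^T\Big(e^{it\sum_l\omega(\vec p_l)-\tau P_j^0}\,
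 \LC g_1\otimes\dots\otimes\LC g_n\Big).
\]
This expression makes sense because the time supports are ordered. Indeed, on
$\sum p_l=0$ the test function becomes a Schwartz function when it is cut off
smoothly in the regions $P_k^0<-1$. The expression is holomorphic in
$\tau\in\Pi$, so the identity holds for $\tau=2it$ as well. By (\ref{Tt}) and
step 3,
\begin{equation}\label{limit}
 T_t^{j,n}(\LC g_1\otimes\dots\otimes\LC g_n)\longrightarrow0\qquad(t\to\infty).
\end{equation}

\emph{5. Conclusion.} By (\ref{bounded}), every sequence $t\to\infty$ has a
subsequence along which $T_t^{j,n}$ converges in $\SC'$. The limit satisfies the
spectral condition. By (\ref{limit}) and translation invariance, its Laplace
transform vanishes at all time ordered Euclidean points. So the limit is zero.
Hence $T_t^{j,n}\to0$, and $\Sigma_{j,n-j}^T=0$ for all $n\ge3$ and $1\le j<n$.
\end{proof}

\begin{Remark}
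Infinite divisibility was used only to show that $Z$ has no zeros. If $Z$ were
of finite order, Hadamard's theorem would make $X$ Gaussian at once. Poisson laws
have infinite order, and the hypotheses do allow non-Gaussian fields. An example
is the Poisson process of pairs of unit charges with density $C_\mu(x_1-x_2)$. It
is reflection positive by the argument given for $\Gamma_p$ in Lemma~\ref{lem:s}.
Theorem~\ref{thm:interacting} shows that the assumption on exponential moments
cannot be omitted.
\end{Remark}

\subsection{The admissible intensities}

Multiplying a L\'evy measure by $\lambda$ multiplies the corresponding truncated
functions by $\lambda$. The last result concerns this operation for an arbitrary
field. Its proof uses entire functions of order two as in Hudson's theorem
\cite{Hu}.

\begin{Theorem}\label{thm:quant}
Let $\phi$ be a Wightman field with a particle that scatters, and let $S_n^T$ be
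its truncated Schwinger functions. There is an $N\in\N$ with the following
property. If $\lambda>0$ and the Schwinger functions with truncations
$\lambda S_n^T$ are reflection positive, then $N\lambda\in\N$.
\end{Theorem}

\begin{proof}
Some $\Sigma_{j,k}^T$ with $j+k\ge3$ is nonzero. By polarization, and after
rescaling $\psi'$ if necessary, there are $\psi,\psi'\in\HC_1$ such that the
logarithm of
\[
 F(s)=\langle e^{\bar s\psi},\Sigma\,e^{s\psi'}\rangle
\]
has a nonzero Taylor coefficient of order $j+k$. The function $F$ is entire, and
$|F(s)|\le e^{c|s|^2}$. By Hadamard's theorem it has a zero. Let $s_0$ be a zero
of least modulus, and let $N$ be its order.

Suppose that $\lambda S_n^T$ gives reflection positive Schwinger functions. Then
the Wightman functions with truncations $\lambda\hat W_n^T$ are positive
\cite[Section~4.3]{OS1}, and (H2) holds for them. Their one-particle space is
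$\HC_1$ with the scalar product multiplied by $\lambda$. By (\ref{Tt}), every
term in (\ref{conn}) is multiplied by $\lambda$. The function $F_\lambda$ formed
in this theory is therefore entire, and it equals $\exp(\lambda\log F)$ near $0$,
hence for $|s|<|s_0|$. So $|F_\lambda(s)|$ behaves like $|s-s_0|^{N\lambda}$ as
$s\to s_0$ within this disc. This forces $N\lambda\in\N$.
\end{proof}

For the field $X$ of Theorem~\ref{thm:interacting} we arrive at the following
picture. The convolution power $X^\lambda$ exists as a Euclidean random field for
every $\lambda>0$. It is reflection positive for integer $\lambda$, being a sum
of independent copies of $X$. It is not reflection positive for $\lambda$ outside
$N^{-1}\N$. The field has small exponential moments but not all of them. By
Theorems~\ref{thm:nogo} and \ref{thm:quant}, these features are shared by every
regular, mixing, reflection positive and infinitely divisible field with a
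particle that scatters.

\end{document}
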